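# Reshaping Convex Polyhedra by Contraction

Claude

*Autonomous unpublished manuscript*

## Abstract

O'Rourke and Vîlcu proved that a convex polyhedron $P$ can be reshaped by digon-tailoring into any convex polyhedron $Q\subset P$. We replace containment by a sharp intrinsic condition. Let $L(P,Q)$ be the infimum of the Lipschitz constants of homeomorphisms from the surface of $P$ to the surface of $Q$. Then $Q$ can be digon-tailored from $P$ if $L(P,Q)<1$, and cannot if $L(P,Q)>1$. Both outcomes occur at the threshold.

We also count the steps. Let $P$ and $Q$ have $n$ and $m$ vertices. If $Q\subset P$, then $O(m+n\log m)$ digon-tailorings suffice. If the sides of a digon need not be shortest paths, then $O(n+m)$ steps suffice whenever $L(P,Q)<1$, and this is optimal.

**MSC:** 52A15, 52B10, 53C45.

## 1. Introduction

Which convex polyhedra can be made from a given one by cutting off vertices and sewing the holes shut?

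A *polyhedron* will mean a convex polyhedron or its surface, with doubly covered polygons allowed. Distances are intrinsic, a *segment* is a shortest path, and *short* means $1$-Lipschitz. Throughout, $P$ has $n$ vertices and $Q$ has $m$.

A *digon* around a vertex $v$ consists of two copies of a planar triangle $xvy$, glued along $xv$ and $vy$. Its *sides*, the two copies of $xy$, must be segments of the surface. A *digon-tailoring* excises a digon and glues its sides into one *seal*. By Alexandrov's Gluing Theorem [A1], the result is again a polyhedron, unique up to congruence. Regluing an empty slit does not count as a tailoring here.

We also use *long digons*. Their sides need only be simple geodesics that are disjoint except at their ends, and $x=y$ is allowed.

The main theorem of O'Rourke and Vîlcu [OV, Thm. 4.6] says that every $Q\subset P$ can be digon-tailored from $P$. With $N=\max(n,m)$, their stated bound is $O(N^4)$ [OV, OV2], and a count of their construction gives $O(N^3)$ digons. They observe that some tailorings do not fit inside $P$, but their intrinsic method [OV, Thm. 8.1] yields only a possibly tiny homothet of $Q$. We know of no later improvement.

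### 1.1 Summary of Results

Put
$$L(P,Q)=\inf\{\operatorname{Lip}(h): h:P\to Q\text{ a homeomorphism}\}.$$

**Theorem 1 (Criterion).** *If $L(P,Q)<1$, then $Q$ can be digon-tailored from $P$. If $L(P,Q)>1$, it cannot, even with long digons. Thus the homothet $tQ$ is obtainable for every $t<1/L(P,Q)$ and for no $t>1/L(P,Q)$.*

**Theorem 2 (Linear count).** *If $L(P,Q)<1$, then $Q$ can be obtained from $P$ by excising $O(n+m)$ long digons. For all $n,m$ there are pairs $Q\subset\operatorname{int}P$ that need $\Omega(n+m)$.*

**Theorem 3 (Nested polyhedra).** *If $Q\subset P$, then $O(m+n\log m)$ digon-tailorings reshape $P$ to $Q$.*

**Theorem 4 (Threshold).** *There are $P,Q$ with $n=4$, $m=3$ and $L(P,Q)=1$ such that $Q$ cannot be digon-tailored from $P$. The number of digon-tailorings needed for $tQ$ tends to infinity as $t\uparrow1$.*

Since also $L(P,P)=1$, neither half of Theorem 1 extends to the threshold. Theorem 4 further shows that Theorem 2 is false for ordinary digons. We have not removed the logarithm from Theorem 3, and we make no claim about running times.

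**Example.** A doubly covered polygon $P$ contains no solid. Suppose it contains the unit disc. The exponential maps at two poles give a short homeomorphism from the doubled unit disc to the sphere of radius $2/\pi$. Approximating both by polyhedra and using Corollary 3.2, we see that $P$ can be digon-tailored to every polyhedron lying in a ball of radius less than $2/\pi$.

The constant $L$ is modeled on Thurston's [T]. Lemma 4.2 adapts the stretch-locus method of Guéritaud and Kassel [GK]; related questions for flat surfaces appear in [W]. Pruning a cut locus comes from [INV, OV], and splitting along a path that has become tight is in the spirit of [Br].

The proof of Theorem 1 runs as follows:
$$\text{contraction}\to\text{tight network}\to\text{patches}\to\text{long digons}\to\text{digons}.$$
The last arrow uses Theorem 3, so we prove that first.

## 2. Preliminaries

We use basic CAT(0) geometry [BH] and the following form of Kirszbraun's theorem.

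**Theorem K** [LS]. *A short map from a subset of a complete length space of curvature $\ge0$ into a complete CAT(0) space extends to a short map of the whole space.*

### 2.1 Pruning the Cut Locus

The facts in this paragraph are from [OV, §2.1]. The cut locus $C(x)$ is a finite tree that contains all vertices other than $x$, and its leaves are vertices. Subdivide it at all vertices. The segments from $x$ to one edge sweep out two congruent flat triangles. For an edge $vy$ with $v$ a leaf, these triangles form a digon, and the same holds for any initial part $vy'$ of the edge. Excising this digon deletes $vy'$ from the tree and preserves the other segments from $x$.

We call this *pruning*, and view it as a continuous process in which the vertex slides from $v$ to $y$.

A *branch at $z$* is a component of $C(x)\setminus\{z\}$, rooted at $z$. A *twig step* takes the parent $y$ of a combinatorially deepest leaf of a branch, and prunes in turn the edges from $y$ to its children in the branch.

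**Lemma 2.1 (Counting).**

(a) *If a twig step lowers the number of vertices in the branch by $d$, then $d\ge1$ and the step uses at most $2d$ digons. If it is stopped early, having lowered that number by $d$, it uses at most $d+2$.*

(b) *A disc between two segments with common ends, having $i$ interior vertices, can be excised by at most $2i-1$ digon-tailorings.*

*Proof.* (a) Let $y$ have $j$ children. If $y$ is a vertex or the root, then $d=j$. Otherwise $j\ge2$ and $d=j-1$. If we stop during the $j$-th edge, then $d\ge j-2$.

(b) Let the ends be $x,z$. The disc is swept by the segments from $x$ to some branches at $z$. These have at most $2i-1$ edges in total, and we prune them all. ∎

### 2.2 Tailoring Contracts

**Lemma 2.2.** *If $P'$ is obtained from $P$ by excising a long digon, then $L(P,P')\le1$.*

*Proof.* We may assume that $xvy$ has acute angles at $x$ and $y$. Indeed, if the angle at $x$ is not acute, take $z\in vy$ just beyond the foot of the altitude from $x$. Then excise the doubles of $xvz$ and of $xzy$ in turn.

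Write the triangle as $0\le w\le u(s)$, with $s$ running along the base. In $P'$ take the thin quadrilateral about the seal whose two halves are $-\varepsilon u\le w\le0$. In $P$ it corresponds to two copies of $-\varepsilon u\le w\le u$, glued along $w=u$.

Map each copy to one half by keeping $s$ and sending
$$[0,u]\to[-\varepsilon^2u,0],\qquad[-\varepsilon u,0]\to[-\varepsilon u,-\varepsilon^2u]$$
affinely. Extended by the identity, this is a homeomorphism with Lipschitz constant $1+O(\varepsilon)$. ∎

Since $L$ is submultiplicative, this proves the negative half of Theorem 1.

## 3. Tailoring via Sculpting

### 3.1 Slice → Digons

**Lemma 3.1 (One slice).** *Suppose a plane cuts $r$ vertices off a solid polyhedron, and the section $X$ is a $k$-gon. Then the slice can be achieved by at most $3r+2(k-3)$ digon-tailorings.*

*Proof.* Call a disc $D$ a *cap* over $X$ if:

- $D\cup X$ is a polyhedron whose vertices in $X$ are exactly the corners of $X$;
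- every chord of $X$ between two corners is a segment of $D\cup X$.

By Theorem K, the second condition is equivalent to the existence of a short retraction $D\cup X\to X$. The sliced-off surface is a cap.

We reduce any cap to $X$ using digons in $D$ whose sides are segments of $D\cup X$. Such sides are also segments of the surface being tailored, because a path outside $D$ between points of $\partial X$ is at least as long as the chord.

Induct on $r+k$. The retraction shows that each corner angle of $D$ is at least that of $X$. By Gauss–Bonnet, the excesses sum to the curvature inside $D$. So $r=0$ gives $D\cong X$.

*Case 1: two corners are joined by a second segment $\sigma$.* The retraction maps $\sigma$ onto the chord. Distinct segments with the same ends have no other common point, so $\sigma$ meets $X$ only at its ends.

If the chord is a diagonal, then $\sigma$ splits $D$ into caps over the two parts of $X$, and the total of $k-3$ drops by one. We treat these caps in turn; their segments are segments of $D\cup X$ by the chord argument above. If the chord is a side, it bounds with $\sigma$ a disc having $i\ge1$ vertices, which we excise by $2i-1\le3i-2$ digons. Either way we save two digons against the claimed bound.

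*Case 2: there is no such $\sigma$.* Choose a corner $x$ with positive excess. The other corners are leaves of $C(x)$. All chords from $x$ are segments, so a segment that starts from $x$ into $D$ cannot continue past a point of $\partial X$.

Let $\rho$ be the path in $C(x)$ between the two corners adjacent to $x$. Each edge of $\rho$ has congruent triangles on its two sides. If no branch left $\rho$ on the side of $D$, the angle of $D$ at $x$ would therefore be at most that of $X$. Hence such a branch exists, and its segments lie in $D$.

Perform a twig step in this branch, stopping if Case 1 arises. Being the unique segment between two corners is an open condition on a chord, and being a segment is a closed one. So we have a cap throughout. Lemma 2.1(a) completes the induction, with the two extra digons of a stopped step paid for by Case 1. ∎

### 3.2 Ordering the Slices

*Proof of Theorem 3.* Let $Q$ be solid. Slice $P$ by the at most $2m$ face planes of $Q$ in random order, as in [CS].

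After $i$ slices there are at most $2n+i$ faces, so the face sizes sum to at most $6(2n+i)$. Given the set of the first $i$ planes, each is equally likely to have come last. The $i$-th section therefore has expected size at most $6(2n+i)/i$. Hence some order gives total section size $O(m+n\log m)$. Every removed vertex belongs to $P$ or to an earlier section, so Lemma 3.1 gives the bound.

If $Q$ is a polygon and $P$ is solid, use the planes through the edges of $Q$ perpendicular to $Q$, and then slice from both sides by the plane of $Q$. If both are polygons, cut along the edge lines of $Q$, one corner at a time. ∎

With Lemma 2.2 we obtain:

**Corollary 3.2.** *If $Q\subset P$, then $L(P,Q)\le1$.*

## 4. Contraction → Tight Network

In Lemma 3.1 we pruned until a path became tight, and then split the problem along it. We now do the same for a curved target.

### 4.1 Notation

- A *saddle connection* is a geodesic joining two vertices, possibly equal. A polyhedron is *generic* if no two simple saddle connections, equal or with disjoint interiors, bound a sector of angle exactly $\pi$. In this section and in §5.1, $Q$ is generic.
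- A *patch* is a polyhedral disc of nonnegative curvature whose boundary is geodesic except at one or more *corners*, all of angle less than $\pi$. Its interior curvature is less than $2\pi$.
- A *pair* $(D,X)$ is of one of two kinds. Either $D$ is a polyhedron and $X=Q$, or both are patches and $X$ is a face of a graph of saddle connections on $Q$. In the second case an isometry of the boundaries, matching corners, is given.
- A *marking* is a homeomorphism $h:D\to X$ extending the boundary isometry, if there is one. The *nodes* of $X$ are its vertices and corners. The nodes of $D$ are their preimages, which need not be vertices of $D$.
- An *arc* is a simple geodesic of $D$ from node to node, with no node in its interior. Loops and the sides of a patch are included.
- $\widetilde D$ and $\widetilde X$ are the completed universal covers of the surfaces punctured at their interior nodes. The marking identifies their nodes and their deck groups. The space $\widetilde X$ is CAT(0), because the link of each node is a line or an interval [BH, II.5].
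- A map $f:\widetilde D\to\widetilde X$ is *admissible* if it is equivariant and agrees with $h$ on the nodes. We also write $f$ for the induced map $D\to X$. Let $L(h)$ be the infimum of the Lipschitz constants of admissible maps. A marking is *feasible* if $L(h)\le1$, and a pair is feasible if it has a feasible marking.
- Let $\gamma$ be a path between nodes, with no node in its interior. Its length is $|\gamma|$, and $\lambda(\gamma)$ is the distance in $\widetilde X$ between the images of the ends of a lift. Thus $\lambda(\gamma)\le L(h)|\gamma|$. We call $\gamma$ *tight* if $\lambda(\gamma)=|\gamma|$.

Every value of $\lambda$ is a sum of lengths of saddle connections of $Q$. Only finitely many such sums lie below any bound, so along any sequence of markings
$$\lambda\le c+o(1)\quad\Longrightarrow\quad\lambda\le c\ \text{ eventually}.\tag{1}$$

### 4.2 The Stretch Set

Call $D$ *tame* if it is a patch, or a polyhedron on which no set of vertices has total curvature $\pi$ or $2\pi$. A tame $D$ has no simple closed geodesic.

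**Lemma 4.1 (Bounded length).** *Simple geodesics on a tame $D$ have bounded length, uniformly under small changes of the edge lengths of a triangulation. In particular, a marking has finitely many arcs.*

*Proof.* A geodesic cannot linger near a vertex or corner. So a very long simple geodesic passes many times close to some point at a definite distance from all of them. These passages are disjoint, hence nearly parallel. Thus some short straight transversal $I$ is crossed, almost orthogonally, at three successive times.

Close up each of the two intervening pieces along $I$. We get two simple curves, each with two almost right angles. By Gauss–Bonnet, a disc bounded by either has curvature close to $\pi$, $2\pi$ or $3\pi$. This is impossible on a tame polyhedron.

In a patch, both discs must have curvature close to $\pi$, and so have convex corners. They then abut opposite sides of $I$ and have disjoint interiors. Their total curvature is arbitrarily close to $2\pi$, which is again impossible.

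The constants in this argument are stable under perturbation. Finally, a geodesic of bounded length crosses boundedly many edges, so there are finitely many arcs. ∎

From now on $D$ is tame.

**Lemma 4.2 (Stretch set).** *We have $L(h)=\max_\gamma\lambda(\gamma)/|\gamma|$, the maximum being over arcs. If $L(h)=1$, there are a short admissible $f$ and a nonempty graph $G$ of tight arcs, with disjoint interiors, whose faces are each of one of two kinds:*

- *rigid: a flat triangle that $f$ maps isometrically;*
- *slack: $f$ has Lipschitz constant less than $1$ near each of its points other than nodes.*

*Proof.* Rescale $D$ so that $L(h)=1$. It suffices to construct $f$ and $G$.

*Step 1: an optimal map.* Fix a Lipschitz admissible $f_0$. Among admissible maps with constant at most $1+1/j$, choose one that minimizes $\int_D d(f,f_0)^2$ to within $1/j$. The infima increase and are bounded. So the CAT(0) midpoint inequality makes this sequence Cauchy in $L^2$, and hence uniformly Cauchy. Its limit is short.

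Let $E\subset D$ be the closed set of points near which no short admissible map has constant less than $1$. The local constant of the pointwise midpoint of two maps is at most the average of their local constants. Nested midpoints of countably many maps therefore give one short admissible $f$ with local constant less than $1$ everywhere off $E$.

Call a geodesic *stretched* if $f$ maps its lift isometrically. Stretched geodesics lie in $E$.

*Step 2: every non-node $a\in E$ is interior to a stretched geodesic.* Take a small ball of radius $r$ about a lift of $a$, and let $\Sigma$ be its set of points at distance $r$ from the center.

No point $y$ can be at distance less than $r$ from all of $f(\Sigma)$. Otherwise Theorem K would let us modify $f$ in this ball and its translates, keeping it short and making it equal to $y$ near $a$.

Consider the directions at $f(a)$ toward the points of $f(\Sigma)$ at distance exactly $r$. They lie in no angular interval of length less than $\pi$, since moving toward the middle of that interval would produce such a $y$. There are two possibilities.

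- Two directions make angle $\pi$. The corresponding radii form a stretched geodesic.
- The point $f(a)$ is flat, and three directions make angles less than $\pi$ that sum to $2\pi$. As $f$ is short, the three angles at $a$ are at least as large, and so are equal to these. Then $f$ is isometric on a triangle surrounding $a$.

*Step 3: crossings force rigidity.* Let $U$ be the set of interior non-nodes near which $f$ is an isometric embedding. Suppose a stretched geodesic $\sigma$ meets another, $\tau$, transversally at a point $b$ interior to $\tau$. We claim that the interior of $\sigma$ lies in $U$.

Work in the cover. Join an interior point $c\ne b$ of $\sigma$ to the points $s\in\tau$ near $b$, forming a thin flat triangle. The function
$$|cs|^2-d(f(c),f(s))^2$$
is nonnegative, is concave by the CAT(0) inequality, and vanishes at $b$. So it vanishes identically. By the flat triangle lemma [BH, II.2], $f$ is isometric on the triangle. This proves the claim away from $b$. To include $b$, repeat the argument with a short transversal inside this triangle.

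*Step 4: the graph.* Let $a\in E\setminus U$ be a non-node. Extend a stretched geodesic through $a$ as far as possible, stopping at nodes. By Step 3 it avoids $U$ and crosses no stretched geodesic, itself included. So it is simple and has finite length. By Steps 2 and 3 it cannot end at a non-node. It is therefore a tight arc.

Let $G$ consist of all these arcs. Apart from nodes, each face of $G$ either misses $E$ or lies in $U$. Triangulate the faces of the second kind by arcs, and add these to $G$. They are tight because local geodesics of $\widetilde X$ are geodesics.

Suppose $G$ were empty, so that $E$ consists of nodes. Near each node, move $f$ toward the image of that node by the fraction $\varepsilon\chi$, where $\chi$ is a cutoff equal to $1$ near the node. For small $\varepsilon$ the Lipschitz constant becomes less than $1$, a contradiction. ∎

Thus feasibility can be tested on arcs. Note also that no tight arc enters a slack face.

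### 4.3 Moving the Nodes

The faces of $G$ need not be convex, and the image of an arc may bend at a vertex. Two ways of moving a node will remove these defects.

**Lemma 4.3 (Loosening).** *Let $h$ be feasible. Suppose no tight arc leaves the interior node $p$ within a certain open sector of angle at least $\pi$. Move $p$ a small distance along the bisector of that sector. Then the new marking is feasible. Each new tight arc is either an old tight arc not ending at $p$, or the union of two old tight arcs meeting at $p$.*

*Proof.* Call the new node $p_\varepsilon$. The new arcs not ending there come from a fixed finite list. Each is an old arc with unchanged $\lambda$, or a union of two old arcs at $p$, for which $\lambda$ is at most the sum of the two old values.

It remains to show that $\lambda(\gamma_\varepsilon)<|\gamma_\varepsilon|$ for all arcs $\gamma_\varepsilon$ starting at $p_\varepsilon$. Suppose this fails for a sequence $\varepsilon\to0$. By Lemma 4.1 we may assume that the $\gamma_\varepsilon$ cross the same sequence of edges of a fixed triangulation. They converge to a path $\gamma$, which the old nodes cut into pieces $\gamma_j$. For small $\varepsilon$,
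$$|\gamma_\varepsilon|\le\lambda(\gamma_\varepsilon)\le\sum_j\lambda(\gamma_j)\le|\gamma|.\tag{2}$$
In the limit this shows that all $\gamma_j$ are tight arcs. So at each end where $\gamma$ is at $p$, it makes an angle of at least $\pi/2$ with the bisector.

Unfold $\gamma$ to a vector $u$. Then $\gamma_\varepsilon$ unfolds to $u+\varepsilon(b-a)$, where $\varepsilon a\ne0$ and $\varepsilon b$ are the displacements of its ends. We have $\langle a,u\rangle\le0\le\langle b,u\rangle$, so (2) forces $a=b\perp u$. Then $\gamma_\varepsilon$ is a simple closed geodesic, contradicting tameness. ∎

For the second move we need to control how images of arcs lie in $X$. Near each interior vertex replace the metric $dr^2+r^2d\varphi^2$ by $dr^2+g(r)^2d\varphi^2$. Here $g$ is smooth and convex, $g(0)>0=g'(0)$, and $g(r)=r$ for $r\ge\varepsilon$. Each vertex becomes a short geodesic boundary circle, and the resulting surface $X_\varepsilon$ has nonpositive curvature and convex boundary.

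Represent a homotopy class of arcs by its shortest path in $X_\varepsilon$, letting ends slide on the circles. Geodesics there bound no bigons. Hence a simple arc is isotopic to its representative, and disjoint arcs have disjoint or equal representatives [FM, §1.2].

As $\varepsilon\to0$, the representatives converge to the corresponding geodesics of $\widetilde X$. This is because collapsing the circles is short, while a polygonal path of $\widetilde X$ can be followed in $X_\varepsilon$ at extra cost $O(\varepsilon)$. Consequently:

$(*)$ *The images of disjoint tight arcs are chains of simple, noncrossing saddle connections. They leave each vertex $q$ in the same cyclic order as the arcs. So the angles between successive images, measured in $\widetilde X$, sum to the total angle at $q$.*

**Lemma 4.4 (Jumping).** *Let $f$ be short and admissible. Suppose it maps an interior point $p'$ of a tight arc $\alpha$ to a vertex $q=h(p)$. Then there is a feasible marking $h'$ with the same nodes, except that $p'$ replaces $p$, such that every $h'$-arc $\gamma$ satisfies*
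$$\lambda'(\gamma)\le\sum_j\lambda(\gamma_j).$$
*Here the $\gamma_j$ are the pieces into which $\gamma$ is cut by $p$ and by its crossings with $\alpha$, and $\lambda(\gamma_j)$ is the distance between the $f$-images of the ends of a lift.*

*Proof.* Isotope $h$ so that it maps $\alpha$ at constant speed onto its representative $\alpha_\varepsilon$ in $X_\varepsilon$. Then $q'=h(p')$ tends to $q$ as $\varepsilon\to0$.

The surface $X_\varepsilon$ cut along $\alpha_\varepsilon$ has convex boundary. So each $h(\gamma_j)$ can be homotoped, without crossing $\alpha_\varepsilon$, to a geodesic of length $\lambda(\gamma_j)+o(1)$. In particular, these homotopies do not sweep across $q'$.

Collapse the circles. Let $h'$ be $h$ followed by a homeomorphism that takes $q'$ to $q$ and is supported in a ball of radius $o(1)$ about $q$. Then $h'(\gamma)$ is homotopic to a path that agrees with our geodesics outside this ball. They visit the ball a bounded number of times, and in $\widetilde X$ each visit can be replaced by two radii. Hence
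$$\lambda'(\gamma)\le\sum_j\lambda(\gamma_j)+o(1).$$
There are finitely many arcs $\gamma$, so by (1) a single small $\varepsilon$ removes all the error terms. The sum is at most $|\gamma|$, so $h'$ is feasible. ∎

### 4.4 The Network

**Proposition 4.5 (Tight network).** *Take a feasible marking with the fewest tight arcs, and suppose it has at least one. Let $f,G$ be as in Lemma 4.2. Then $f$ maps each arc of $G$ onto a saddle connection. The faces of $G$ are of two kinds:*

- *lunes, that is, node-free discs between two arcs with the same image;*
- *patches $D_i$, which form feasible pairs with the faces $X_i$ of $f(G)$.*

*Proof.* A sector of $G$ of angle at least $\pi$ would belong to a slack face. Lemma 4.3 would then lower the number of tight arcs. So all sectors are less than $\pi$, and by Gauss–Bonnet all faces are patches.

Suppose $f$ maps an interior point $p'$ of some $\alpha\in G$ to a vertex $q=h(p)$. If $\alpha$ bounded a rigid face, its image would pass $q$ at angle exactly $\pi$. This contradicts $(*)$ and genericity. So the faces on both sides of $\alpha$ are slack.

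Apply Lemma 4.4. All pieces of an $h'$-tight arc are mapped isometrically by $f$, so the arc avoids the slack faces. If it ends at $p'$, it therefore arrives along $\alpha$. If it does not, it is an $h$-tight arc other than $\alpha$, or a union of two such arcs at $p$. Hence the $h'$-tight arcs not ending at $p'$ are fewer than the $h$-tight arcs.

Now apply Lemma 4.3 at $p'$. We may move the node to either side of $\alpha$. The only tight arc this can add is a union $\gamma$ of two $h'$-tight arcs through $p'$. By $(*)$, the two angles between their images at $q$ sum to less than $2\pi$. Move the node toward the side with the larger angle. The image of $\gamma$ then goes around $q$ through an angle less than $\pi$, so $\gamma$ is not tight. We have lowered the number of tight arcs, a contradiction.

Thus the arcs of $G$ map to saddle connections, which by $(*)$ are equal or have disjoint interiors. Arcs with equal images are isotopic and bound lunes. The remaining faces $D_i$ correspond under $h$, up to isotopy, to the faces $X_i$.

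Since $f$ is short and preserves the sides, each corner angle of $X_i$ is at most that of $D_i$. So $X_i$ is a patch, and $\widetilde X_i$ is convex in $\widetilde X$. The function $\lambda$ of $(D_i,X_i)$ is therefore the restriction of the original one, and this pair is feasible by Lemma 4.2. ∎

The sides of a lune are tight, so they are segments of its double. By Lemma 2.1(b), a lune with $i$ interior vertices can be excised by at most $2i-1$ long digons.

## 5. Patches → Long Digons

### 5.1 One Patch

**Lemma 5.1.** *Let $(D,X)$ be a feasible pair of patches. Let $D$ have $r$ interior vertices, and let a triangulation of $X$ on its nodes have $e$ interior edges. Then at most $3r+2e$ long digons reduce $D$ to $X$.*

*Proof.* Induct on $r+e$. Each corner angle of $X$ is at most that of $D$. If $r=0$, Gauss–Bonnet forces the angles to be equal and $X$ to be flat, so $D\cong X$.

Let $r>0$ and let $x$ be a corner. On the double of $D$, segments from $x$ to interior points of $D$ stay in $D$. The tree $C(x)$ is symmetric. So each component of $C(x)\cap\operatorname{int}D$ reaches the boundary at exactly one point, and is a branch.

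Begin a twig step in such a branch. While one edge is being pruned, denote the surfaces by $D_t$, $0\le t\le1$. Let $t^*$ be the supremum of the $t<1$ for which $(D_t,X)$ is feasible.

*Claim 1: $(D_{t^*},X)$ is a feasible pair of patches.* Let $t\to t^*$ through feasible values. Each $D_t$ has a short map onto $X$ that preserves the boundary. So its area is bounded below, and its interior nodes stay a fixed distance from each other and from the boundary. Along a subsequence the nodes converge.

The sliding vertex cannot tend to a non-corner point of a side. If it did, that side could be shortened within its homotopy class by passing on the other side of the vertex, although sides are tight. Hence $D_{t^*}$ is a patch.

The surface $D_t$ is $D_{t^*}$ with a digon of vanishing width inserted. So each arc between the limit nodes can be followed in $D_t$ at extra cost $o(1)$. Transfer the markings to $D_{t^*}$. By (1) and Lemma 4.2, they are eventually feasible.

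*Claim 2: if $t^*<1$, every feasible marking of $D_{t^*}$ has a tight arc that is not a side.* Triangulate $D_{t^*}$ so that the segment from $x$ to the sliding vertex is an edge. For $t$ slightly larger, $D_t$ has the same triangulation with slightly changed lengths. Carry the marking over. It is no longer feasible, so some arc $\gamma_t$ has $\lambda(\gamma_t)>|\gamma_t|$.

By Lemma 4.1 we may assume that, as $t\downarrow t^*$, these arcs cross a fixed sequence of edges. As in (2), they converge to a chain of tight arcs that unfolds to a straight line. Suppose these arcs are all sides. Since corner angles are less than $\pi$, the chain is a single side. Then $\gamma_t$ is itself that side, and is tight. This contradiction proves the claim.

If $t^*=1$ for every edge, the twig step finishes, and Lemma 2.1(a) and induction give the bound. Otherwise stop at the first $t^*<1$, having used at most $d+2$ digons to remove $d$ vertices, and apply Proposition 4.5.

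By Claim 2, $G$ has an arc that is not a side. So $f(G)$ has an interior edge, or there is a lune. In the first case the values of $e$ for the new patches sum to at most $e-1$. In the second, a lune with $i\ge1$ vertices costs at most $3i-2$. Either saving pays for the two extra digons, and induction applies to the new patches. ∎

### 5.2 A Generic Target

**Lemma 5.2.** *Given any $Q$ and $\delta>0$, there is a nonempty set $\mathcal O$ of polyhedra with at most $3m$ vertices, open in the vertex positions, with the following properties. Every $Q'\in\mathcal O$ contains $Q$ in its interior, satisfies $L(Q,Q')<1+\delta$, and can be reduced to $Q$ by $O(m)$ long digons. Almost every $Q'\in\mathcal O$ is generic.*

*Proof.* Erect a very low pyramid on each face of $Q$, obtaining a simplicial polyhedron $Q_1$. By Lemma 3.1, $O(m)$ digons reduce $Q_1$ to $Q$. Put the origin inside $Q_1$, and let $\mathcal O$ be a very small neighborhood of $(1+\varepsilon)Q_1$. The first two properties are clear.

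To pass from $Q'$ to $Q_1$, move the vertices inward one at a time. Moving $v$ lowers the total angle at each neighbor $x_i$ by a small amount $\delta_i$. Imitate the move by excising, for each $i$ in turn, a thin digon with angle $\delta_i$ at $x_i$ around the current apex.

The star of $v$ becomes a cone with the correct boundary lengths and angles. These data determine the cone, because its apex is the center of the rotation that closes up the unfolded boundary. The total cost is the sum of the degrees, which is $O(m)$.

For genericity, extend a pair of saddle connections bounding a sector of angle $\pi$ at $q$ to a geodesic triangulation. By Dehn's infinitesimal rigidity theorem [A1], its edge lengths are local analytic coordinates on $\mathcal O$ modulo congruence. There are countably many such triangulations. So it suffices to show that the sector angle is not identically $\pi$.

If it were, then by analyticity it would be $\pi$ for all edge lengths satisfying the triangle inequalities. Equal lengths show that the sector consists of three triangle corners.

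Next give each edge the length $\eta$ plus its number of ends at $q$, and let $\eta\to0$. A corner at $q$ tends to $0$ unless its triangle is bounded by three loops, in which case it is $\pi/3$. So all three triangles are bounded by loops. Loops separate the sphere, so the side opposite the middle corner belongs to neither of the other two triangles. Lengthening that side changes the sector angle, a contradiction. ∎

### 5.3 Proof of Theorem 2

Choose a generic $Q'\in\mathcal O$, with $\delta$ so small that $L(P,Q')<1$. For a polyhedron $S$, let $\Lambda(S)$ be the infimum of $L(h)$ over the markings of $(S,Q')$. Then
$$\Lambda(P)<1,\qquad\Lambda(S)\le L(S,S')\Lambda(S'),\qquad\Lambda(cS)=\Lambda(S)/c.$$

Sweep a plane across $P$ toward a vertex, discarding what it passes. Of two nearby remainders, each contains a slightly shrunken copy of the other. So $\Lambda$ varies continuously, by Corollary 3.2. It tends to infinity as the remainder shrinks to a point. Hence a single slice, costing $O(n)$ digons, gives a polyhedron $P_1$ with $O(n)$ vertices and $\Lambda(P_1)=1$.

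Next we achieve tameness. Choose a flat point $x$ with a unique segment to each vertex, and prune every leaf of $C(x)$ by a small amount. For almost all choices of these amounts, no nonempty set of vertices avoiding $x$ has total curvature in $\pi\mathbb Z$. Passing to complements, the result $P_2$ is tame. This costs $O(n)$ digons, and $\Lambda(P_2)$ is as close to $1$ as we wish.

Rescale $Q'$ slightly, within $\mathcal O$, so that $\Lambda(P_2)=1$. This infimum is attained. Indeed, along a minimizing sequence the nodes stay apart, so we may assume they converge. Move them to their limits and apply (1) and Lemma 4.2.

Every feasible marking now has a tight arc, so Proposition 4.5 applies. Excise the lunes and apply Lemma 5.1 to each patch. The values of $r$ sum to $O(n)$ and those of $e$ to $O(m)$. The resulting surface is glued from the faces $X_i$ exactly as $Q'$ is, so it is $Q'$. Lemma 5.2 finishes the reduction.

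For the lower bound, choose $Q\subset\operatorname{int}P$ with no vertex curvature equal to one of $P$. An excision affects at most three existing vertices, and leaves at most two new or altered ones. So at least $\max(n/3,m/2)$ excisions are needed. ∎

## 6. Long Digons → Digons

We use Alexandrov's convergence theory [A1, A2]. If polyhedra converge in the Hausdorff metric to a polyhedron, possibly doubly covered, then their intrinsic metrics converge uniformly under suitable homeomorphisms. Conversely, if their metrics converge to that of a polyhedron in the Gromov–Hausdorff sense, then congruent copies of them converge to it.

**Lemma 6.1 (Continuity).** *Let $R_j\to R$, and let $\Delta_j\subset R_j$ be discs, each between two segments with common ends. Suppose the segments converge, and $\Delta_j$ converges to the possibly degenerate region $\Delta$ between the limit segments. Then the results of excising $\Delta_j$ converge to the result of excising $\Delta$.*

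*Proof.* Consider one excision, with sides $\gamma_1,\gamma_2$ of length $\ell$ starting at $x$. Sending each removed point $z$ to the point of the seal with parameter $\min(d(x,z),\ell)$ gives a short map onto the new surface. The function $d(x,\cdot)$ descends to the new surface, so the seal is a segment. Any other segment crosses it at most once.

Hence the new distance between retained points $a,b$ is the least of $d(a,b)$ and the numbers
$$d(a,\gamma_i(s))+d(\gamma_{3-i}(s),b),\qquad i=1,2,\quad0\le s\le\ell.$$
This formula passes to the limit. ∎

Let $\mathcal C$ be the set of polyhedra that are limits of polyhedra digon-tailored from $P$. It contains every polyhedral limit of its members.

**Lemma 6.2.** *$\mathcal C$ is closed under the excision of long digons.*

*Proof.* Let $R\in\mathcal C$ be the limit of tailored polyhedra $R_j$.

First suppose that the sides $\gamma_1,\gamma_2$ are the only segments from $x$ to $y$. Join interior points of $\gamma_1$ and $\gamma_2$ by a short path near $y$, and transfer this path and $x$ to $R_j$. For large $j$, each segment from $x$ to a point of the path is close to $\gamma_1$ or to $\gamma_2$. Both alternatives occur, and both are closed conditions. By connectedness, some point of the path has segments of both kinds.

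Excise the disc between these two segments by Lemma 2.1(b). Letting the path shrink to $y$ and applying Lemma 6.1, we see that the result of excising our digon lies in $\mathcal C$.

Now take any long digon. As in Lemma 2.2, we may assume it is the double of a region $0\le w\le u(s)$, glued along the graph of $u$. Fix $\eta>0$. Cut a corner off the graph by a chord of length less than $\eta$ lying at height at least $\eta$. The two copies of the chord are the only segments between its ends, since a path that leaves the digon is longer. So such cuts keep us in $\mathcal C$.

Subdivide the interval where $u\ge\eta$ finely and evenly, with the apex of $u$ allowed to fall anywhere. Sweep through it repeatedly, replacing the graph over two consecutive subintervals by its chord, one corner at a time. The heights at the subdivision points decrease to a limit in which each is the average of its neighbors. So the graphs converge to $\min(u,\eta)$, and the corresponding surface lies in $\mathcal C$. Finally let $\eta\to0$. ∎

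*Proof of Theorem 1.* Let $L(P,Q)<1$. By Lemma 5.2 there is a $Q'$ with $Q\subset\operatorname{int}Q'$ and $L(P,Q')<1$. Theorem 2 and Lemma 6.2 give $Q'\in\mathcal C$. So some polyhedron digon-tailored from $P$ is close enough to $Q'$ to contain $Q$, and Theorem 3 completes the tailoring. The negative half was proved in §2.2. ∎

## 7. An Example at the Threshold

*Proof of Theorem 4.* Let $Q$ be the doubled equilateral triangle $xbc$, with altitude $xo$ of length $1$. Rotate the two halves apart about $x$, each by $\varepsilon$, to positions $xbo_1$ and $xco_2$. Let the lines $bo_1$ and $co_2$ meet at $v$, and let $P$ be the doubled quadrilateral $xbvc$. The doubled kite $xo_1vo_2$ is a long digon whose excision gives $Q$. So $L(P,Q)\le1$.

Suppose that $Q$ can be digon-tailored from $P$ for a sequence $\varepsilon\to0$. The last seal is a segment between two vertices of $Q$, hence an edge. So the previous surface $R$ is the double of a convex polygon strictly containing $xbc$. By Lemma 2.2 and compactness, there is a short surjection $f:P\to R$.

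Comparing areas shows that $R\to Q$. A subsequence of the maps $f$ converges to a short surjection of $Q$ onto itself, which is an isometry. After relabeling $R$, it is the identity.

Let $f(p)=x$, so that $p$ is near $x$. Consider a loop through $p$ that is uniformly close to the doubled altitude. Its image passes through $x$ and crosses the rim of $R$ near $o$. So the loop has length at least $2$.

This forces $p=x$, as follows. If $p$ lies outside the kite, double the chord through $p$ parallel to the adjacent altitude; this loop is too short. If $p$ lies in the kite at distance $d>0$ from $x$, go from $p$ to $o_1$. Return along $o_1x$ on the other sheet until at distance $d$ from $x$, and close up across $xb$. The length is at most
$$(1-d+2\varepsilon d)+(1-d)+2d\sin(\pi/6+\varepsilon)<2.$$

So $f(x)=x$. Both sides of the long digon have length $2$, and must map isometrically onto the doubled altitude of $R$. The doubles of $xbo_1$ and $xco_2$ are discs bounded by these sides. Their images therefore cover the two halves of $R$. This gives $\operatorname{area}R\le\operatorname{area}Q$, a contradiction. Hence for small $\varepsilon$ no digon-tailoring exists, and Theorem 1 shows that $L(P,Q)=1$.

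Fix such an $\varepsilon$. Suppose $t_jQ$ could be obtained in a bounded number of steps, with $t_j\uparrow1$. The intermediate polyhedra have bounded diameters, boundedly many vertices, and areas bounded below. Along a subsequence, they and their digons converge. Lemmas 6.1 and 2.1(b) then give a digon-tailoring of $P$ to $Q$, a contradiction. ∎

## 8. Conclusions and Open Problems

Except at one critical scale, the possibility of tailoring is decided by the single intrinsic number $L(P,Q)$. Two questions remain.

**Open Problem 1.** Do $O(n+m)$ ordinary digon-tailorings suffice when $Q\subset P$? By Theorem 4, a proof must use more than the inequality $L(P,Q)\le1$.

**Open Problem 2.** Does Theorem 1 remain true if the infimum defining $L$ is taken over all maps of nonzero degree?
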